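\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathrm T}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Central Limit Theorem for Intrinsic Huber Means with Moving Cut Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiu, Yao and Yu recently proved a central limit theorem for Huber means on a closed Riemannian manifold, allowing the law to have a positive continuous density near the cut locus of the mean.
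Their analytic core is the $C^1$ regularity of averaged logarithm fields, with an explicit cut locus term in the derivative.
We give a short proof of these results under the same hypotheses.
It rests on one elementary estimate: in $L^1$ of any ball of radius $r$, the logarithm map is Lipschitz in its base point with constant $O(r^{d-1})$.
The singular part of the cut locus can then be discarded by covering it with balls, and the rest is Leibniz's rule.
We also give a short proof of their theorem on the volume swept out by nearby cut loci, by showing that the cut time is Lipschitz on the whole unit tangent bundle.
\end{abstract}

\section{Introduction}

The Fr\'echet mean of a law on a Riemannian manifold minimizes the expected squared distance, and the Huber mean \cite{LJ} is its robust counterpart.
The classical limit theory \cite{BP} differentiates twice under the expectation.
This can fail when the law has mass near the cut locus of the mean, because the cut locus moves with the base point and the logarithm map jumps across it.
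Hotz and Huckemann \cite{HH} computed the resulting correction on the circle.
Hotz, Le and Wood \cite{HLW} found its general form, assuming a volume bound for the moving cut loci and integrability of the pointwise Hessian.
Real Grassmannians are treated in \cite{BBD}.

Qiu, Yao and Yu \cite{QYY} removed both assumptions on every closed manifold and extended the theorem to Huber's loss.
Their differentiation theorem is proved through twelve auxiliary lemmas.
It uses the distributional Hessian of the distance function and its $\mathrm{SBV}$ structure, a Jacobi field cancellation at conjugate points, a weakly continuous family of Laplacian defect measures, and the coarea formula on an incidence hypersurface in $\M\times\M$.
Six further lemmas, built on regularity theorems for the cut and conjugate times, give the volume bound.

We replace the first group of tools by the inequality
\begin{equation}\label{eq:key}
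\int_{B_r(z)}\bigl\|\Pi_{x',x}\Log_{x'}(y)-\Log_x(y)\bigr\|\dd\vol(y)
\le C\,r^{d-1}\,d(x,x'),
\end{equation}
where $\Pi$ is parallel transport.
Its proof takes three steps.
Semiconcavity controls the variation of $\partial_y d^2$ in $y$.
The geodesic flow expresses $\partial_xd^2$ as a smooth function of $(y,\partial_yd^2)$.
A double difference of $d^2$ then exchanges variation in $y$ for variation in $x$.
Conjugate points play no role.
By \eqref{eq:key}, a small neighborhood of a compact $\Hd$-null set contributes little to the derivative of an averaged logarithm field, uniformly in the base point.
Outside such a set the cut locus is a smoothly moving hypersurface.

The volume theorem is not needed for the central limit theorem.
We deduce it in the appendix from the Lipschitz continuity of the cut time in point and direction jointly.
For a fixed point, Lipschitz continuity is due to Itoh and Tanaka \cite{IT}; see also \cite{LN,CR}.
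Uniform versions, and joint versions under extra hypotheses, are in \cite[Appendix~B]{FGR}.
We know no earlier proof of the unrestricted joint statement.
Ours uses none of these results.
It is based on the hinged energy function familiar from heat kernel asymptotics \cite{Mol,NS}.

All statements in Section~\ref{sec:results} except Proposition~\ref{prop:cut} are due to \cite{QYY}.
We also keep several of their devices: comparing initial and terminal velocities through the geodesic flow, treating a neighborhood of the singular cut points separately, freezing the Huber weight, and using Minkowski content for the swept volume.
The two-branch description in Lemma~\ref{lem:local} goes back to \cite{BL,HLW}.
The passage to the limit law through \cite[Theorem~5.23]{vdV} is as in \cite{QYY,Pal}.
What is new is \eqref{eq:key}, its use, and the proof of Proposition~\ref{prop:cut}.
Beyond textbook facts we quote three results, all also quoted in \cite{QYY}: fact (G3) below, the M-estimation theorem just mentioned, and, in the appendix only, the Minkowski content theorem.

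\section{Main Results}\label{sec:results}

\subsection{Setup and notation}

Throughout, $\M$ is a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge1$ and diameter $D$, and $\mu$ is a Borel probability measure on it.
Put $E(x,y)=\frac12d(x,y)^2$.
We write $C_x$ for the cut locus of $x$, $\Pi_{x,z}:\T_x\M\to\T_z\M$ for parallel transport between nearby points, and $\nabla$ for the covariant derivative in the variable $x$.
Operators carry the operator norm, and $(v\otimes v)V=\langle v,V\rangle v$.
Let $H(x\mid y)=\nabla\Log_x(y)$.
Both $\Log_x(y)$ and $H(x\mid y)$ are set to zero for $y\in C_x$.
A \emph{minimizing velocity} from $x$ to $y$ is a vector $v\in\T_x\M$ with $\Exp_xv=y$ and $\|v\|=d(x,y)$.
The letter $C$ denotes constants depending only on $\M$, unless stated otherwise.

The regular cut locus $H_x$ consists of the points $y$ reached from $x$ by exactly two minimizing geodesics, along neither of which $y$ is conjugate to $x$.
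Put $Q_x=C_x\setminus H_x$.
For $y\in H_x$, parametrize the two geodesics on $[0,1]$, with initial velocities $v_1,v_2$ and terminal velocities $\bar v_1,\bar v_2$.
Define
$$
\kappa(x\mid y)=\frac{\|v_1-v_2\|}{d(x,y)},\qquad
\kappa(y\mid x)=\frac{\|\bar v_1-\bar v_2\|}{d(x,y)},\qquad
n(x\mid y)=\frac{v_1-v_2}{\|v_1-v_2\|}.
$$
By the first variation formula these are the quantities of \cite{HLW,QYY}, up to the irrelevant sign of $n$.
The cut locus correction has the positive semidefinite, rank one kernel
$$
j(x,y)=d(x,y)\frac{\kappa(x\mid y)^2}{\kappa(y\mid x)}\,n(x\mid y)\otimes n(x\mid y)
=\frac{(v_1-v_2)\otimes(v_1-v_2)}{\|\bar v_1-\bar v_2\|}.
$$

We use three geometric facts.

\smallskip\noindent\textbf{(G1)}
The set $\mathcal C=\{(x,y):y\in C_x\}$ is closed and symmetric, and $\vol(C_x)=0$.
A pair lies outside $\mathcal C$ exactly when it is joined by a single minimizing geodesic and is not conjugate along it.
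Outside $\mathcal C$, the maps $E$ and $\Log$ are smooth and $\grad_xE=-\Log_x(y)$.
See \cite[Chapter~III]{Sakai}.

\smallskip\noindent\textbf{(G2)}
There is $K>0$ such that, for every minimizing velocity $v$ from $y$ to $z$,
$$
E(\Exp_y\eta,z)\le E(y,z)-\langle v,\eta\rangle+K\|\eta\|^2,\qquad \eta\in\T_y\M.
$$
Indeed, transport $\eta$ to a parallel field $\eta(t)$ along $\gamma(t)=\Exp_y(tv)$.
The left side is at most the energy of $t\mapsto\Exp_{\gamma(t)}((1-t)\eta(t))$, which is smooth in $(y,v,\eta)$.
Taylor's formula gives the bound for $\|\eta\|\le1$, and it is trivial for $\|\eta\|\ge1$.
Consequently, on a relatively compact coordinate ball, $K'|y|^2-E(y,z)$ is convex in $y$ for some $K'$ independent of $z$.

\smallskip\noindent\textbf{(G3)}
$\Hd(Q_x)=0$ for every $x$ \cite[Theorem~2.7]{MMU}; see also \cite[Lemma~1]{HLW}.
If $d=1$, then $\M$ is a circle and $Q_x$ is empty.

\smallskip
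We say that $\mu$ satisfies \emph{condition \textup{(D)} at $m$} if $\mu|_O=\psi\,\vol|_O$ for some open set $O\supset C_m$ and some continuous $\psi:O\to[0,\infty)$.

\subsection{Regularity of weighted logarithm fields}

\begin{proposition}\label{prop:field}
Assume \textup{(D)} at $m$. Let $w\in C(\M)$ and $L_{\mu,w}(x)=\int w(y)\Log_x(y)\dd\mu(y)$.
On some normal neighborhood $U$ of $m$ the following hold.

\textup{(i)} $C_x\subset O$ and $\mu(C_x)=0$ for all $x\in U$.

\textup{(ii)} The integrals
$$
A_{\mu,w}(x)=\int_\M w(y)H(x\mid y)\dd\mu(y),\qquad
J_{\mu,w}(x)=\int_{H_x}w(y)\psi(y)j(x,y)\dd\Hd(y)
$$
are absolutely convergent and continuous in $x$. The field $L_{\mu,w}$ is $C^1$, and $\nabla L_{\mu,w}=A_{\mu,w}+J_{\mu,w}$.

\textup{(iii)} $\Pi_{x,m}L_{\mu,w}(x)-L_{\mu,w}(m)=[A_{\mu,w}(m)+J_{\mu,w}(m)]\Log_m(x)+o(d(x,m))$.
\end{proposition}

\subsection{Linearization of the Huber score}

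Fix $c\in(0,\infty)$. Let $\rho_c(r)=r^2$ for $r\le c$ and $\rho_c(r)=2cr-c^2$ for $r>c$, and let $a_c(r)=2\min\{1,c/r\}$, with $a_c(0)=2$.
The score, the risk and the mean score are
$$
g_c(x,y)=a_c(d(x,y))\Log_x(y),\qquad
F_c(x)=\int\rho_c(d(x,y))\dd\mu(y),\qquad
G_c(x)=\int g_c(x,y)\dd\mu(y).
$$
Given $m_c\in\M$, put $S_c=\{y:d(m_c,y)=c\}$ and
\begin{gather*}
\Lambda^{\mathrm{reg}}_{\mu,c}=-\int_{\M\setminus(C_{m_c}\cup S_c)}\nabla g_c(m_c,y)\dd\mu(y),\\
J_{\mu,c}(m_c)=\int_{H_{m_c}}a_c(d(m_c,y))\psi(y)j(m_c,y)\dd\Hd(y),\qquad
\Lambda_{\mu,c}=\Lambda^{\mathrm{reg}}_{\mu,c}-J_{\mu,c}(m_c).
\end{gather*}
In particular, $J_{\mu,c}(m_c)$ is positive semidefinite, and it is zero if $H_{m_c}$ is empty.

\begin{theorem}\label{thm:score}
Let $m_c$ be a local minimizer of $F_c$ at which \textup{(D)} holds. If $c<D$, assume also that $\mu(S_c)=0$.
Then the two integrals above converge absolutely and are self-adjoint, $\mu(C_{m_c}\cup S_c)=0$, $G_c(m_c)=0$, and
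$$
\Pi_{x,m_c}G_c(x)=-\Lambda_{\mu,c}\Log_{m_c}(x)+o(d(x,m_c)).
$$
\end{theorem}

\begin{corollary}\label{cor:risk}
Under the same hypotheses, $F_c$ is $C^1$ near $m_c$, its gradient is Fr\'echet differentiable at $m_c$ with covariant derivative $\Lambda_{\mu,c}$, and
$$
F_c(\Exp_{m_c}u)=F_c(m_c)+\tfrac12\langle u,\Lambda_{\mu,c}u\rangle+o(\|u\|^2).
$$
If $\Lambda_{\mu,c}$ is positive definite, then $F_c(x)-F_c(m_c)\ge a\,d(x,m_c)^2$ near $m_c$ for some $a>0$.
\end{corollary}

\subsection{Central limit theorem}

Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, and let $\widehat m_{n,c}$ be any measurable choice of a global minimizer of $F_{n,c}(x)=n^{-1}\sum_{i\le n}\rho_c(d(x,X_i))$.
Let $\Sigma_c$ be the covariance of $g_c(m_c,X_1)$.
Fix an open ball $U_0$ about $m_c$ of radius less than the injectivity radius at $m_c$, and let $\widetilde{\Log}_{m_c}$ equal $\Log_{m_c}$ on $U_0$ and zero elsewhere.

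\begin{theorem}\label{thm:clt}
In addition to the hypotheses of Theorem~\ref{thm:score}, let $m_c$ be the only global minimizer of $F_c$ and let $\Lambda_{\mu,c}$ be positive definite. Then
$$
\sqrt n\,\widetilde{\Log}_{m_c}(\widehat m_{n,c})\overset{d}{\longrightarrow}
N\bigl(0,\Lambda_{\mu,c}^{-1}\Sigma_c\Lambda_{\mu,c}^{-1}\bigr).
$$
\end{theorem}

\subsection{Volume swept out by moving cut loci}

For $\theta$ in the unit tangent bundle $S\M$, let $b(\theta)\in(0,D]$ be the cut time of the geodesic with initial velocity $\theta$.
We give $S\M$ the Sasaki metric. Put
$$
\mathcal A_\delta(m)=\bigcup_{x\in B_\delta(m)}C_x,\qquad
\mathrm d\nu_m(y)=2\,\frac{\kappa(m\mid y)}{\kappa(y\mid m)}\dd\Hd|_{H_m}(y).
$$

\begin{proposition}\label{prop:cut}
The cut time $b$ is Lipschitz on $S\M$.
\end{proposition}

\begin{theorem}\label{thm:volume}
\textup{(i)} There are $C,\delta_0>0$ with $\vol(\mathcal A_\delta(m))\le C\delta$ for all $m\in\M$ and $0<\delta<\delta_0$.

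\textup{(ii)} For each $m$ the measure $\nu_m$ is finite, and for each $f\in C(\M)$,
\begin{equation}\label{eq:sweep}
\lim_{\delta\downarrow0}\frac1\delta\int_{\mathcal A_\delta(m)}f\dd\vol=\int f\dd\nu_m.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:vanish}
Assume \textup{(D)} at $m$. Then $\int_{\mathcal A_\delta(m)}w\dd\mu=\delta\int w\psi\dd\nu_m+o(\delta)$ for all $w\in C(\M)$.
Moreover, $J_{\mu,c}(m)=0$ if and only if $\mu(\mathcal A_\delta(m))=o(\delta)$.
\end{corollary}

\section{An example}

On the flat torus $(\R/2\pi\mathbb Z)^d$, the set $H_x$ consists of $d$ open faces of area $(2\pi)^{d-1}$.
On the $k$th face $j=2\pi\,e_k\otimes e_k$, while $H(x\mid y)=-\mathrm{Id}$ off the cut locus.
For uniform $\mu$ this gives $A_{\mu,1}=-\mathrm{Id}$ and $J_{\mu,1}=\mathrm{Id}$, as it must, since $L_{\mu,1}=0$.
Moving $x$ by $\delta e_k$ changes $\Log_x(y)$ by about $2\pi$ on a slab of thickness $\delta$ along the $k$th face.
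Taking a ball centered on that face shows that the exponent $d-1$ in \eqref{eq:key} is optimal.

\section{Proof of Proposition~\ref{prop:field}}\label{sec:field}

\subsection{The estimate on balls}

\begin{lemma}\label{lem:key}
There are $C,r_0>0$ such that \eqref{eq:key} holds for all $x,x',z\in\M$ with $d(x,x')<r_0$ and all $0<r<r_0$.
\end{lemma}

\begin{proof}
Cover $\M$ by finitely many relatively compact coordinate balls.
For small $r_0$, one of them contains $x$ and $x'$.
After multiplying $r$ by a constant, we may replace $B_r(z)$ by a Euclidean ball $B$ of radius $r$ whose concentric triple lies in one of them.
In these coordinates write
$$
p(x,y)=\partial_xE(x,y),\qquad q(x,y)=\partial_yE(x,y),\qquad (x,y)\notin\mathcal C.
$$
The minimizing geodesic from $y$ to $x$ has initial momentum $-q$ and terminal momentum $p$.
So the time-one geodesic flow on $\T^*\M$ maps $(y,-q)$ to $(x,p)$.
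This flow is smooth, hence Lipschitz on covectors of length at most $D$. Therefore
\begin{equation}\label{eq:flow}
|p(x,y)-p(x',y')|\le C\bigl(|y-y'|+|q(x,y)-q(x',y')|\bigr).
\end{equation}

\emph{Step 1: variation in $y$.}
By (G2), $\phi(y)=K'|y|^2-E(x,y)$ is convex, and it is Lipschitz uniformly in $x$.
Its mollifications $\phi_\varepsilon$ have positive semidefinite Hessians, so
$$
\int_{2B}\|\partial^2\phi_\varepsilon\|\dd y\le\int_{2B}\Delta\phi_\varepsilon\dd y
=\int_{\partial(2B)}\partial_\nu\phi_\varepsilon\le Cr^{d-1}.
$$
Hence $\int_B|\partial\phi_\varepsilon(y+h)-\partial\phi_\varepsilon(y)|\dd y\le Cr^{d-1}|h|$ for $|h|\le r$.
Letting $\varepsilon\to0$ gives the same bound for $\partial\phi$, and so for $q(x,\cdot)$.
By \eqref{eq:flow} with $x'=x$,
\begin{equation}\label{eq:py}
\int_B|p(x,y+h)-p(x,y)|\dd y\le Cr^{d-1}|h|,\qquad |h|\le r.
\end{equation}

\emph{Step 2: exchange of the variables.}
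Let $x_t=x+t(x'-x)$.
Since $E$ is Lipschitz and each $C_{x_t}$ is null, Fubini's theorem shows that for almost every $y\in B$,
\begin{multline*}
[E(x',y+h)-E(x',y)]-[E(x,y+h)-E(x,y)]\\
=\int_0^1\bigl(p(x_t,y+h)-p(x_t,y)\bigr)\cdot(x'-x)\dd t.
\end{multline*}
By \eqref{eq:py}, this function of $y$ has $L^1(B)$ norm at most $Cr^{d-1}|h|\,|x-x'|$.
Divide by $|h|$ and let $h\to0$ along each coordinate axis. Fatou's lemma gives
$$
\int_B|q(x',y)-q(x,y)|\dd y\le Cr^{d-1}|x-x'|.
$$

\emph{Step 3: return to $p$.}
By \eqref{eq:flow} with $y'=y$, the last bound holds with $p$ in place of $q$.
Now $\Log_x(y)$ is the vector metrically dual to the bounded covector $-p(x,y)$.
The metric coefficients are Lipschitz and $\Pi_{x',x}=\mathrm{Id}+O(|x-x'|)$, so passing to \eqref{eq:key} costs only $Cr^d|x-x'|$.
\end{proof}

\subsection{The regular cut locus}

\begin{lemma}\label{lem:local}
Let $y_0\in H_{x_0}$.
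There are a neighborhood $V$ of $x_0$, a box $W=W'\times(-a,a)$ about $y_0$ with coordinates $y=(z,t)$, a smooth function $\sigma:V\times W'\to(-a,a)$, and smooth maps $v_1(x,y),v_2(x,y)\in\T_x\M$ on $V\times W$ such that, for $x\in V$,
$$
C_x\cap W=H_x\cap W=\{t=\sigma(x,z)\},\qquad
\Log_x(y)=\begin{cases}v_1(x,y),&t<\sigma(x,z),\\ v_2(x,y),&t>\sigma(x,z).\end{cases}
$$
On $H_x\cap W$ the vectors $v_1,v_2$ are the two minimizing velocities. Writing $\mathrm d\vol=\omega\dd z\dd t$, we have there
\begin{equation}\label{eq:speed}
\omega\,\grad_x\sigma\dd z=\frac{v_1-v_2}{\|\bar v_1-\bar v_2\|}\dd\Hd.
\end{equation}
In particular, $Q_{x_0}$ is compact.
\end{lemma}

\begin{proof}
By the implicit function theorem, the two minimizing velocities from $x_0$ to $y_0$ extend to smooth, distinct, nonconjugate solutions $v_i(x,y)$ of $\Exp_xv=y$.
Limits of minimizing velocities are minimizing, so near $(x_0,y_0)$ every minimizing velocity is $v_1$ or $v_2$.
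Put $e=\frac12(\|v_1\|^2-\|v_2\|^2)$.
Then $\Log_x(y)=v_1$ where $e<0$, $\Log_x(y)=v_2$ where $e>0$, and $y\in H_x$ where $e=0$.
The first variation formula gives
$$
\grad_xe=v_2-v_1,\qquad \grad_ye=\bar v_1-\bar v_2\ne0.
$$
Choose coordinates with $\partial_te>0$ and solve $e=0$ for $t=\sigma(x,z)$.
Then $\grad_x\sigma=(v_1-v_2)/\partial_te$.
The area element of this level set is $\mathrm d\Hd=\omega\,\|\grad_ye\|\,(\partial_te)^{-1}\dd z$, which gives \eqref{eq:speed}.
Finally, we have shown that $H_{x_0}$ is relatively open in the compact set $C_{x_0}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Take $\chi\in C_c(O)$ with $0\le\chi\le1$ and $\chi=1$ on an open set $O'\supset C_m$.
As $\mathcal C$ is compact, $C_x\subset O'$ for all $x$ in a normal ball $U$ about $m$. This gives (i).
The measure $(1-\chi)w\mu$ lives on $\M\setminus O'$, where $\Log_x(y)$ is smooth for $x\in U$.
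Its contribution may be differentiated under the integral, and it adds nothing to $J_{\mu,w}$.
What remains is the measure $f\vol$ with $f=\chi w\psi\in C(\M)$.
It therefore suffices to prove (ii) and (iii), at every point of $\M$ and for every $f\in C(\M)$, for
$$
L_f(x)=\int f\Log_x\dd\vol,\qquad
A_f(x)=\int fH(x\mid\cdot)\dd\vol,\qquad
J_f(x)=\int_{H_x}f\,j(x,\cdot)\dd\Hd.
$$

\emph{Step 1: if the support of $f$ misses $Q_{x_0}$, then \textup{(ii)} holds near $x_0$.}
By a partition of unity, we may assume that $f$ is supported either in $\M\setminus C_{x_0}$ or in a box from Lemma~\ref{lem:local}.
In the first case we differentiate under the integral. In the second,
$$
L_f(x)=\int_{W'}\left(\int_{-a}^{\sigma(x,z)}f\,v_1\,\omega\dd t+\int_{\sigma(x,z)}^{a}f\,v_2\,\omega\dd t\right)\mathrm dz.
$$
Apply Leibniz's rule. Differentiating the integrands gives $A_f(x)$. Differentiating the limits gives
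$$
\int_{W'}\bigl[f\,\omega\,(v_1-v_2)\,\langle\grad_x\sigma,\cdot\,\rangle\bigr]_{t=\sigma(x,z)}\dd z,
$$
which is $J_f(x)$ by \eqref{eq:speed}. In these coordinates both terms are visibly absolutely convergent and continuous in $x$.

\emph{Step 2: for every $x$ and every ball $B$ of radius $r<r_0$,}
\begin{equation}\label{eq:AJ}
\int_B\|H(x\mid y)\|\dd\vol(y)+\int_{H_x\cap B}\|j(x,y)\|\dd\Hd(y)\le Cr^{d-1}.
\end{equation}
For the first term, divide \eqref{eq:key} by $d(x,x')$, let $x'\to x$ in $d$ orthogonal directions, and use Fatou's lemma.
For the second, take $f\in C_c(B\setminus Q_x)$ with $0\le f\le1$.
By Step~1, $J_f(x)=\nabla L_f(x)-A_f(x)$.
This has norm at most $Cr^{d-1}$, by \eqref{eq:key} and the bound just proved.
Since $\|j\|=\tr j$, we get
$$
\int_{H_x}f\,\|j(x,\cdot)\|\dd\Hd=\tr J_f(x)\le Cr^{d-1}.
$$
Letting $f$ increase to the indicator of $B\setminus Q_x$ proves \eqref{eq:AJ}.
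Finitely many such balls cover $\M$, so $A_f$ and $J_f$ converge absolutely for every $f\in C(\M)$.

\emph{Step 3: general $f$.}
Fix $x_0$ and $\varepsilon>0$.
By (G3), the compact set $Q_{x_0}$ is covered by finitely many open balls with radii $r_i<r_0$ and $\sum_ir_i^{d-1}<\varepsilon$.
Write $f=f_1+f_2$ with continuous summands, where the support of $f_1$ misses $Q_{x_0}$, and $f_2$ is supported in the union of the balls with $|f_2|\le|f|$.
Summing \eqref{eq:AJ} and \eqref{eq:key} over the balls gives, for all $x$ with $d(x,x_0)<r_0$,
$$
\|A_{f_2}(x)\|+\|J_{f_2}(x)\|\le C\varepsilon\|f\|_\infty,\qquad
\|\Pi_{x,x_0}L_{f_2}(x)-L_{f_2}(x_0)\|\le C\varepsilon\|f\|_\infty\,d(x,x_0).
$$
Step~1 applies to $f_1$. Hence the oscillations of $A_f$ and $J_f$ at $x_0$ are at most $C\varepsilon\|f\|_\infty$, and
$$
\limsup_{x\to x_0}
\frac{\|\Pi_{x,x_0}L_f(x)-L_f(x_0)-[A_f(x_0)+J_f(x_0)]\Log_{x_0}(x)\|}{d(x,x_0)}
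\le C\varepsilon\|f\|_\infty.
$$
Let $\varepsilon\to0$. Then $A_f$ and $J_f$ are continuous at $x_0$, and $L_f$ is differentiable there with covariant derivative $A_f+J_f$.
As $x_0$ was arbitrary, (ii) and (iii) follow.
\end{proof}

\section{Proofs of Theorem~\ref{thm:score} and Corollary~\ref{cor:risk}}

Write $m=m_c$ and $w(y)=a_c(d(m,y))$, and let $U$ be as in Proposition~\ref{prop:field}.

\begin{proof}[Proof of Theorem~\ref{thm:score}]
No geodesic minimizes beyond length $D$, so $S_c\subset C_m$ when $c\ge D$.
Thus $\mu(C_m\cup S_c)=0$ for every $c$.

The function $\rho_c(d(\cdot,y))$ is $2c$-Lipschitz, and off $C_y$ it is $C^1$ with gradient $-g_c(\cdot,y)$.
Since $\mu(C_x)=0$ for $x\in U$, dominated convergence shows that $F_c\in C^1(U)$ with $\grad F_c=-G_c$.
In particular, $G_c(m)=0$.

Now $G_c(x)=L_{\mu,w}(x)+\int R(x,y)\dd\mu(y)$, where
$$
R(x,y)=g_c(x,y)-w(y)\Log_x(y)=\bigl[a_c(d(x,y))-a_c(d(m,y))\bigr]\Log_x(y).
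$$
As $a_c$ is $(2/c)$-Lipschitz, $\|R(x,y)\|\le(2D/c)\,d(x,m)$.
For $y\notin C_m\cup S_c$, the field $R(\cdot,y)$ is smooth near $m$.
Its derivative at $m$ is $\nabla g_c(m,y)-w(y)H(m\mid y)$, and has norm at most $2D/c$.
Hence $\nabla g_c(m,\cdot)$ is $\mu$-integrable, by Proposition~\ref{prop:field}(ii).
By dominated convergence, $\int R(\cdot,y)\dd\mu(y)$ is differentiable at $m$, with derivative $-\Lambda^{\mathrm{reg}}_{\mu,c}-A_{\mu,w}(m)$.
Adding Proposition~\ref{prop:field}(iii) and using $J_{\mu,w}(m)=J_{\mu,c}(m)$, we find that $G_c$ is differentiable at $m$ with derivative $-\Lambda_{\mu,c}$.
Self-adjointness holds because $-\nabla g_c(m,y)$ is a Hessian and $j$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
The first two assertions follow from $\grad F_c=-G_c$. They give
$$
\frac{\mathrm d}{\mathrm dt}F_c(\Exp_m tu)=t\langle u,\Lambda_{\mu,c}u\rangle+o(\|u\|^2)
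$$
uniformly for $t\in[0,1]$.
Integration yields the expansion, which implies the quadratic lower bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}

We use \cite[Theorem~5.23]{vdV}, stated here for minimization.
Let $\ell_u$ be measurable functions indexed by an open set $\Theta\ni0$ in $\R^d$. Assume that:
\begin{itemize}
\item[(a)] $u\mapsto\ell_u(y)$ has a gradient $\dot\ell(y)$ at $0$ for $\mu$-almost every $y$, and is Lipschitz near $0$ with a constant in $L^2(\mu)$;
\item[(b)] $u\mapsto\int\ell_u\dd\mu$ is minimal at $0$, and has there a second-order Taylor expansion with nonsingular symmetric Hessian $\Lambda$;
\item[(c)] $\widehat u_n\to0$ in probability, and $\widehat u_n$ minimizes $n^{-1}\sum_{i\le n}\ell_u(X_i)$ over $\Theta$ up to $o_P(1/n)$.
\end{itemize}
Then $\sqrt n\,\widehat u_n=-\Lambda^{-1}n^{-1/2}\sum_{i\le n}\dot\ell(X_i)+o_P(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
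Take $\Theta=\Log_{m_c}(U_0)$, $\ell_u(y)=\rho_c(d(\Exp_{m_c}u,y))$ and $\widehat u_n=\widetilde{\Log}_{m_c}(\widehat m_{n,c})$.
Condition (a) holds with $\dot\ell=-g_c(m_c,\cdot)$ and a Lipschitz constant independent of $y$.
Condition (b) is Corollary~\ref{cor:risk}.

The functions $F_{n,c}$ are $2c$-Lipschitz.
Almost surely they converge to $F_c$ on a countable dense set, and hence uniformly.
By compactness and uniqueness of the minimizer, $\widehat m_{n,c}\to m_c$ almost surely.
Whenever $\widehat m_{n,c}\in U_0$, the point $\widehat u_n$ is an exact minimizer. So (c) holds, and
$$
\sqrt n\,\widehat u_n=\Lambda_{\mu,c}^{-1}\frac1{\sqrt n}\sum_{i=1}^ng_c(m_c,X_i)+o_P(1).
$$
The summands are bounded and have mean $G_c(m_c)=0$. The classical central limit theorem finishes the proof.
\end{proof}

\appendix
\section{Proof of the volume theorem}

\subsection{Proof of Proposition~\ref{prop:cut}}

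We describe a geodesic by its position and velocity at the midpoint.
For $\xi=(z,u)\in\T\M$, put $\gamma_\xi(t)=\Exp_z(tu)$, $x=\gamma_\xi(-1)$, $y=\gamma_\xi(1)$, and
$$
\Phi_\xi(\zeta)=E(x,\zeta)+E(\zeta,y)-\|u\|^2,\qquad\zeta\in\M.
$$
The minimum of $\Phi_\xi$ is $\frac14d(x,y)^2-\|u\|^2$.
Thus $\gamma_\xi$ minimizes on $[-1,1]$ if and only if $\Phi_\xi\ge0$.
Fix any Riemannian metric on $\T\M$.

\begin{lemma}\label{lem:stable}
There is $\beta>0$ with the following property.
If $0<s\le1$, $\gamma_\xi$ minimizes on $[-1,1+s]$, and $\xi'$ is within $\beta s$ of $\xi$, then $\gamma_{\xi'}$ minimizes on $[-1,1]$.
\end{lemma}

\begin{proof}
\emph{Step 1: quadratic growth.}
Let $y^+=\gamma_\xi(1+s)$ and $\bar u=\dot\gamma_\xi(1)$.
Given $\zeta\in\M$, let $v$ be a minimizing velocity from $y$ to $\zeta$, and let $y'=\Exp_y\eta$ with $\eta\in\T_y\M$.
The triangle and Cauchy--Schwarz inequalities give
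$$
\frac{2+s}2\|u\|^2=\frac{E(x,y^+)}{2+s}\le E(x,\zeta)+E(\zeta,y')+\frac{E(y',y^+)}s.
$$
Apply (G2) to the last two terms, with the minimizing velocities $v$ and $s\bar u$. The result is
$$
\Phi_\xi(\zeta)\ge\langle v+\bar u,\eta\rangle-\frac{2K}s\|\eta\|^2.
$$
The choice $\eta=s(v+\bar u)/(4K)$ gives $\Phi_\xi(\zeta)\ge s\|v+\bar u\|^2/(8K)$.
Since $\zeta=\Exp_yv$ and $z=\Exp_y(-\bar u)$, we have $d(\zeta,z)\le C\|v+\bar u\|$.
Hence, for a constant $\alpha>0$ depending only on $\M$,
\begin{equation}\label{eq:growth}
\Phi_\xi(\zeta)\ge\alpha s\,d(\zeta,z)^2,\qquad\zeta\in\M.
\end{equation}

\emph{Step 2: perturbation.}
The set of $\xi_0=(z_0,u_0)$ for which $\gamma_{\xi_0}$ minimizes on $[-1,1]$ is compact.
So it suffices to treat $\xi$ and $\xi'=(z',u')$ in a small coordinate ball $N$ about one such $\xi_0$, with constants depending on $N$.

The midpoint of a minimizing geodesic is not a cut point of either end.
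Hence, for $\xi\in N$ with $N$ small, $\Log_z(x)=-u$ and $\Log_z(y)=u$.
Also, in a chart about $z_0$, the function $(\xi,h)\mapsto\Phi_\xi(z+h)$ is smooth for $\xi\in\overline N$ and $|h|\le r_1$, for some $r_1>0$.
Its value and its $h$-gradient vanish at $h=0$ for every $\xi\in N$.
With $\delta=|\xi-\xi'|$, Taylor's formula in $h$ therefore gives
\begin{equation}\label{eq:taylor}
|\Phi_{\xi'}(z'+h)-\Phi_\xi(z+h)|\le C\delta|h|^2,\qquad|h|\le r_1.
\end{equation}
Shrink $N$ so that $|z-z'|\le r_1/2$.
If $\zeta=z'+h$ with $|h|\le r_1$, then \eqref{eq:growth} and \eqref{eq:taylor} give
$$
\Phi_{\xi'}(\zeta)\ge(\alpha's-C\delta)|h|^2
$$
for some $\alpha'>0$.
Every other $\zeta$ is at a distance from $z$ that is bounded below. There \eqref{eq:growth} and the Lipschitz continuity of $E$ give, after decreasing $\alpha'$,
$$
\Phi_{\xi'}(\zeta)\ge\Phi_\xi(\zeta)-C\delta\ge\alpha's-C\delta.
$$
So $\Phi_{\xi'}\ge0$ as soon as $\delta\le\alpha's/C$.
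\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Let $\theta,\theta'\in S\M$ be at small distance $\delta>0$.
For $0<s\le1$ put $\lambda=b(\theta)/(2+s)$, and consider the geodesics $t\mapsto\Exp((1+t)\lambda\theta)$ and $t\mapsto\Exp((1+t)\lambda\theta')$.
The first minimizes on $[-1,1+s]$.
Their states at $t=0$ are within $C\delta$ of each other, with $C$ independent of $s$.
Take $s=C\delta/\beta$. By Lemma~\ref{lem:stable} the second geodesic minimizes on $[-1,1]$, so
$$
b(\theta')\ge2\lambda\ge b(\theta)-\frac{CD}{2\beta}\,\delta.
$$
Interchanging $\theta$ and $\theta'$ completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:volume} and Corollary~\ref{cor:vanish}}

Write $B_r(Z)$ for the open $r$-neighborhood of a set $Z$.
The Minkowski content theorem \cite[3.2.39]{Fed} states that if a closed set $Z\subset\R^d$ is the Lipschitz image of a bounded subset of $\R^{d-1}$, then the Lebesgue measure of $B_r(Z)$, divided by $2r$, tends to $\Hd(Z)$ as $r\downarrow0$.

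\begin{proof}[Proof of Theorem~\ref{thm:volume}]
(i) By Proposition~\ref{prop:cut}, the map $\Gamma(\theta)=\Exp(b(\theta)\theta)$ is Lipschitz on $S\M$, with some constant $L$. It sends the unit sphere $S_x\M$ onto $C_x$.
Parallel transport from $x$ to $m$ moves a unit vector by at most $d(x,m)$.
Thus the $\sigma$-compact set $\mathcal A_\delta(m)$ satisfies
\begin{equation}\label{eq:tube}
\mathcal A_\delta(m)\subset B_{L\delta}(C_m).
\end{equation}
The sphere $S_m\M$ has a $\delta$-net of at most $C\delta^{1-d}$ points.
Balls of radius $2L\delta$ about their images cover $B_{L\delta}(C_m)$, and each has volume at most $C\delta^d$. This proves (i).

(ii) Suppose first that $f$ is supported in a box from Lemma~\ref{lem:local}, with $x_0=m$.
For small $\delta$, the point $(z,t)$ lies in $\mathcal A_\delta(m)$ exactly when $t\in\sigma(B_\delta(m),z)$.
This set is an interval containing $\sigma(m,z)$, of length $2\delta\|\grad_x\sigma(m,z)\|+O(\delta^2)$, locally uniformly in $z$.
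So the limit in \eqref{eq:sweep} is
$$
2\int_{W'}\bigl[f\,\omega\,\|\grad_x\sigma\|\bigr]_{t=\sigma(m,z)}\dd z=\int f\dd\nu_m,
$$
by \eqref{eq:speed}.
If the support of $f$ misses $C_m$, both sides of \eqref{eq:sweep} vanish.
A partition of unity now gives \eqref{eq:sweep} whenever the support of $f$ misses $Q_m$.
Letting such $f$ increase to the indicator of $\M\setminus Q_m$ and using (i), we see that $\nu_m$ is finite.
If $Q_m$ is empty, we are done.

Otherwise, cover $S_m\M$ by finitely many closed caps, each of which $\Gamma$ maps into a chart.
The Minkowski content theorem in these charts gives
$$
\limsup_{r\downarrow0}\frac{\vol(B_r(Z))}r\le C\,\Hd(Z)\qquad\text{for compact }Z\subset C_m,
$$
where $C$ may depend on $m$.
Let $Z_\varepsilon=\{y\in C_m:d(y,Q_m)\le2\varepsilon\}$.
For $L\delta<\varepsilon$, \eqref{eq:tube} shows that $\mathcal A_\delta(m)\cap B_\varepsilon(Q_m)\subset B_{L\delta}(Z_\varepsilon)$.
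Write $f=f_1+f_2$ with continuous summands, where the support of $f_1$ misses $Q_m$, and $f_2$ is supported in $B_\varepsilon(Q_m)$ with $|f_2|\le|f|$. Then
$$
\limsup_{\delta\downarrow0}\left|\frac1\delta\int_{\mathcal A_\delta(m)}f\dd\vol-\int f\dd\nu_m\right|
\le\|f\|_\infty\bigl(CL\,\Hd(Z_\varepsilon)+\nu_m(Z_\varepsilon)\bigr).
$$
As $\varepsilon\downarrow0$, the sets $Z_\varepsilon$ decrease to $Q_m$.
Both $\nu_m$ and $\Hd$ are finite on $C_m=\Gamma(S_m\M)$, and both vanish on $Q_m$.
So the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vanish}]
Apply \eqref{eq:sweep} to $f=\chi w\psi$, with $\chi$ as in Section~\ref{sec:field}. By \eqref{eq:tube}, $\chi=1$ on $\mathcal A_\delta(m)$ for small $\delta$, and the expansion follows.
The density of $\nu_m$ and the function $a_c(d(m,\cdot))\tr j(m,\cdot)$ are strictly positive on $H_m$, and $J_{\mu,c}(m)$ is positive semidefinite.
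Hence each of the two conditions in the last assertion says that $\psi=0$ at $\Hd$-almost every point of $H_m$.
\end{proof}

\end{document}
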